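\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\gS}{\Sigma}
\newcommand{\gO}{\Omega}
\newcommand{\go}{\omega}
\newcommand{\gd}{\delta}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\begin{document}

\title{On the set of vectors of maximal type of an operator measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf 1. Introduction.}
A vector of maximal type replaces an operator measure by a single scalar
measure with the same null sets. Such vectors are the starting point of
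multiplicity theory. For a selfadjoint operator with simple spectrum they are
exactly the cyclic vectors [3].

In what follows, $H\ne\{0\}$ is a separable complex Hilbert space with an
orthonormal basis $\{e_i\}$, and $\gS\ne0$ is a nonnegative, not necessarily
orthogonal, operator measure in $H$, defined on the bounded Borel subsets of
$\R$. We put $\mu_f=(\gS(\cdot)f,f)$ and denote by
$\gO_\gS=\{f:\mu_f\sim\gS\}$ the set of vectors of maximal type. The letter
$\go$ always stands for a Borel probability measure.

M.~M.~Malamud and S.~M.~Malamud [9, Theorem 3] proved that $\gO_\gS$ is a dense
$G_\gd$-set and has full measure for every nondegenerate Gaussian measure. They
also introduced Hellinger subspaces, which play the same role for the higher
spectral types, and showed that these exist [9, Theorem 4] and are generic [10].
For vector measures, the analogous existence and category theorems are due to
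Rybakov [11] and Walsh [12]. These results exhibit some measures and some sets
on which vectors of maximal type must occur. Here we find all such measures and
all such analytic sets.

We show that $\go(\gO_\gS)=1$ for every $\gS$ if and only if $\go$ has a
uniqueness property with respect to some Hilbert--Schmidt rigging of $H$. The
same condition is necessary and sufficient for $\go$-almost every vector to be
cyclic for each selfadjoint operator in $H$ with simple spectrum. If
$\dim H<\infty$, it says that $\go$ vanishes on hyperplanes. If $\dim H=\infty$,
it is strictly stronger.

Next, we prove that an analytic set meets every $\gO_\gS$ if and only if it
carries one of these measures. Both criteria extend to Hellinger subspaces.
Finally, we replace the category assertion by a sharp estimate of the
codimension of the exceptional set.

Two questions are not settled here. For $\dim H=\infty$ we describe the analytic
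subsets of the sets $H\setminus\gO_\gS$, but not these sets themselves. Also,
the reduction to orthogonal measures is proved only for vectors, and not for
Hellinger subspaces of higher dimension.

\medskip
{\bf 2. A model of the measure $\gS$.}
Multiplication of $\gS$ by a positive step function affects none of the notions
below, so we assume that $\gS(\R)$ is bounded. Let $\rho\sim\gS$ be a
probability measure, and let $\psi_{ij}=d(\gS e_i,e_j)/d\rho$. The multiplicity
function $N_\gS(t)\ge1$ is the rank of the nonnegative matrix
$(\psi_{ij}(t))$, and $m(\gS)$ is its essential supremum [9].

The Gram--Schmidt process yields measurable vectors $u_i(t)\in\ell_2$ with Gram
matrix $(\psi_{ij}(t))$ whose closed span is the space $\C^{N_\gS(t)}$ of the
first $N_\gS(t)$ coordinates. The rule $Je_i=u_i$ defines a bounded operator
$J:H\to L_2(\rho;\ell_2)$ such that
\begin{equation}\label{model}
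(\gS(\gd)f,g)=\int_\gd\big((Jf)(t),(Jg)(t)\big)\,d\rho(t).
\end{equation}
This is a form of the direct integral model of [9, Theorem 1]. Conversely, every
bounded $J\ne0$ defines an operator measure by \eqref{model}.

Fix a finite $k\le\dim H$. We regard a system $F=(f_1,\dots,f_k)\in H^k$ as an
operator $\C^k\to H$. Thus $JF$ is the matrix function with columns $Jf_a$, and
$G^*F$ is the $k\times k$ matrix of the inner products $(f_a,g_b)$. Put
$$
\gO^k_\gS=\{F\in H^k:\ \rank (JF)(t)=\min(k,N_\gS(t))\ \ \rho\text{-a.e.}\}.
$$
Then $\gO^1_\gS=\gO_\gS$. The compression of $\gS$ to the span of $F$ has
multiplicity function $\rank JF$. Hence a linearly independent system lies in
$\gO^k_\gS$ exactly when it spans a $k$-th Hellinger subspace in the sense of
[9]. By Fatou's lemma, $\rho\{\rank JF<\min(k,N_\gS)\}$ is an upper
semicontinuous function of $F$, so $\gO_\gS^k$ is a $G_\gd$-set.

Let $P_l$ be the projection onto the span of the first $l$ basis vectors. For any
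$\go$ on $H^k$, the functions $(F,t)\mapsto(JP_lF)(t)$ converge in
$\go\otimes\rho$-measure. Their limit is a jointly measurable version of $JF$,
which we use whenever we apply Fubini's theorem.

We shall need compact families of models. Let $Y$ be the Polish space of
sequences $y=(y_i)$, $y_i\in\C^k$, indexed like the basis. For a linearly
independent $v\in H^k$ and $M>0$, let $\cK(v,M)$ be the set of probability
measures $\nu$ on $Y$ for which the rule $(J_\nu e_i)(y)=y_i$ defines an operator
$J_\nu:H\to L_2(\nu;\C^k)$ with
$$
\|J_\nu\|\le M,\qquad J_\nu v=I\quad\nu\text{-a.e.}
$$
Let $\cK$ be the union of all these sets. Let $\cK_0$ be the union of the
countably many of them for which $v$ consists of basis vectors and $M$ is an
integer. For $\nu\in\cK$, put
$$
p(F,\nu)=\nu\{\det J_\nu F=0\}.
$$

\begin{lemma}\label{compact}
The set $\cK(v,M)$ is convex and compact in the topology of weak convergence. If
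$F_n\to F$ in $H^k$ and $\nu_n\to\nu$ in $\cK(v,M)$, then the distribution of
$J_{\nu_n}F_n$ converges weakly to that of $J_\nu F$. The function $p$ is upper
semicontinuous on $H^k\times\cK(v,M)$ and affine in $\nu$.
\end{lemma}

\begin{proof}
The bound $\|J_\nu\|\le M$ means that
$\int|\sum c_iy_i|^2d\nu\le M^2\sum|c_i|^2$ for all finite sums. These
inequalities define a convex, tight and closed set of measures. For $\nu$ in this
set, $J_\nu P_lF$ is a continuous function of $y$ that does not depend on $\nu$,
and its $L_2(\nu)$-distance from $J_\nu F'$ is at most $M\|F'-P_lF\|$. Testing
against bounded Lipschitz functions gives the convergence of distributions. The
same approximation shows that the distribution of $J_\nu F$ is affine in $\nu$.
Hence the condition $J_\nu v=I$ is closed and convex, and $p$ is affine. Upper
semicontinuity follows from the portmanteau theorem.
\end{proof}

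\begin{lemma}\label{reduce}
{\rm(a)} For every $\gS$ there is a sequence $\nu_n\in\cK_0$ such that
$\sup_np(F,\nu_n)>0$ for all $F\notin\gO^k_\gS$.

{\rm(b)} For every sequence $\nu_n\in\cK$ there is an isometry
$J:H\to L_2((0,1);\C^k)$ whose measure \eqref{model} is equivalent to Lebesgue
measure on $(0,1)$, has $m(\gS)=k$, and satisfies $\sup_np(F,\nu_n)=0$ for all
$F\in\gO^k_\gS$.
\end{lemma}

\begin{proof}
(a) Let $r(t)=\min(k,N_\gS(t))$. The first $r(t)$ rows of the matrix with columns
$(Je_i)(t)$ are linearly independent. Keep the first $r(t)$ coordinates of
$(Jf)(t)$ and append $k-r(t)$ coordinates of the form $(f,e_i)$. Choose their
indices measurably in $t$ so that all $k$ rows are independent. We obtain a
bounded operator $\widetilde J:H\to L_2(\rho;\C^k)$, and
$\det(\widetilde JF)(t)=0$ whenever $\rank(JF)(t)<r(t)$.

Up to a null set, $\R$ is a countable union of sets $\gd_n$ of positive measure
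such that, for some system $v^n$ of basis vectors, $C_n(t)=(\widetilde Jv^n)(t)$
has a bounded inverse on $\gd_n$. Take for $\nu_n$ the distribution of
$\big(C_n(t)^{-1}(\widetilde Je_i)(t)\big)_i$ under the normalized restriction of
$\rho$ to $\gd_n$.

(b) Split $(0,1/2)$ into intervals $\Delta_n$, and choose Borel maps
$\sigma_n:\Delta_n\to Y$ that carry normalized Lebesgue measure to $\nu_n$. Put
$J'f=\|J_{\nu_n}\|^{-1}(J_{\nu_n}f)\circ\sigma_n$ on $\Delta_n$. Then
$B=I-J'^*J'\ge I/2$. Split $(1/2,1)$ into intervals $\Delta_i'$, one for each
$e_i$. Let $Jf=J'f$ on $(0,1/2)$, and let
$Jf=|\Delta_i'|^{-1/2}(f,B^{1/2}e_i)(1,0,\dots,0)$ on $\Delta_i'$. Then $J$ is an
isometry, $N_\gS=k$ on $(0,1/2)$, and $N_\gS=1$ on $(1/2,1)$. If $p(F,\nu_n)>0$,
then $\rank JF<k$ on a subset of $\Delta_n$ of positive measure.
\end{proof}

By Lemma \ref{reduce}, a measure $\go$ on $H^k$ satisfies $\go(\gO_\gS^k)=1$ for
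every $\gS$ if and only if
\begin{equation}\label{null}
\int p(F,\nu)\,d\go(F)=0\quad\text{for all }\nu\in\cK,
\end{equation}
and it suffices to check \eqref{null} for $\nu\in\cK_0$.

\medskip
{\bf 3. Elements of maximal type.}
Call $T$ a \emph{rigging operator} if $T\ge0$ is a Hilbert--Schmidt operator in
$H$ and $\ker T=\{0\}$. The completion $H_-$ of $H$ in the norm $\|Tg\|$ is a
space of generalized vectors of the kind used in eigenfunction expansions [2].

\begin{dfn}\label{adm}
A set $W\subset H$ is a set of uniqueness for $T$ if the conditions
$$
g_n\in H,\qquad Tg_n\to u,\qquad (f,g_n)\to0\ \text{ for all }f\in W
$$
imply that $u=0$. A measure $\go$ on $H$ is admissible if there is a rigging
operator for which every Borel set of positive $\go$-measure is a set of
uniqueness.
\end{dfn}

In other words, no nonzero element of $H_-$ may vanish on a set of positive
measure.

\begin{theorem}\label{main}
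For a measure $\go$ on $H$, the following are equivalent:

{\rm(a)} $\go$ is admissible;

{\rm(b)} $\go(\gO_\gS)=1$ for every operator measure $\gS$ in $H$;

{\rm(c)} for every selfadjoint operator in $H$ with simple spectrum, $\go$-almost
every vector is cyclic.
\end{theorem}

Recall that an analytic set is a continuous image of a Polish space. All Borel
subsets of $H^k$ are analytic.

\begin{theorem}\label{sets}
For an analytic set $S\subset H$, exactly one of the following holds:

{\rm(a)} some admissible measure has compact support contained in $S$;

{\rm(b)} there is an isometry $J:H\to L_2(0,1)$ such that $JH$ is a cyclic
subspace of the operator of multiplication by $t$, but none of the vectors $Jf$,
$f\in S$, is cyclic.

In case {\rm(a)}, $S$ meets $\gO_\gS$ for every $\gS$. In case {\rm(b)}, $S$ is
disjoint from $\gO_\gS$ for the generalized resolution of the identity
\eqref{model}.
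\end{theorem}

These theorems are proved in Sections 4 and 5. They also give the exact scope of
the category assertion in [9].

\begin{cor}
Let $S\subset H$ be a nonempty $G_\gd$-set. Then $S\setminus\gO_\gS$ is of first
category in $S$ for every $\gS$ if and only if $S$ carries an admissible measure
that is positive on all nonempty relatively open subsets of $S$.
\end{cor}

\begin{proof}
If there is such a measure, the $G_\gd$-set $S\cap\gO_\gS$ is dense in $S$.
Conversely, by Baire's theorem and Theorem \ref{sets}, each member of a countable
base of $S$ carries an admissible measure. A convex combination of these measures
with positive weights is admissible by Theorem \ref{main}.
\end{proof}

For example, let $\go$ be a Gaussian measure that is not concentrated on a closed
hyperplane, and define $T$ by $\|Tg\|^2=\int|(f,g)|^2d\go(f)$. If
$Tg_n\to u\ne0$, the functions $(\cdot,g_n)$ converge in $L_2(\go)$ to a nonzero
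Gaussian variable, which is nonzero almost everywhere. Thus $\go$ is admissible,
and we recover [9, Theorem 3(b)].

Admissible measures can be far more singular. Let $H=\ell_2$,
$f_z=(z^i)_{i\ge0}$ for $|z|\le1/2$, and $T=\operatorname{diag}((3/4)^i)$. If
$Tg_n\to u$, then $(f_z,g_n)\to\sum(4z/3)^i\bar u_i$, and this function is
analytic for $|z|<3/4$. Hence every nonatomic measure on $\{f_z\}$ is admissible,
even if its support has Hausdorff dimension zero.

Taking a constant sequence $g_n$ shows that an admissible measure vanishes on all
closed hyperplanes (through the origin). The converse is clear if
$\dim H<\infty$, since then $H_-=H$. It fails if $\dim H=\infty$.

Indeed, let $H=L_2(\R/\mathbb Z)$, and let $O$ be an open dense subset of the
circle of measure less than one. Let $\go$ be the distribution of
$\xi\cdot\chi_{O+s}$, where $\xi$ is a nondegenerate Gaussian vector and $s$ is an
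independent uniform point of the circle. Then $\go$-almost no vector is cyclic for
multiplication by $t$. Suppose that $\go(g^\perp)>0$ for some $g\ne0$. Then the
set $W$ of those $s$ for which $g=0$ a.e.\ on $O+s$ has positive measure. The
function $x\mapsto\int_W|g(x+s)|\,ds$ is continuous and not identically zero, but
its integral over $O$ is zero. This is impossible, so $\go$ vanishes on all closed
hyperplanes.

\medskip
{\bf 4. Hellinger types.}
Definition \ref{adm} extends to systems of vectors as follows.

\begin{dfn}
A set $W\subset H^k$ is a set of uniqueness for $T$ if the conditions
$$
G_n\in H^k,\qquad TG_n\to U,\qquad \det G_n^*F\to0\ \text{ for all }F\in W
$$
imply that $U$ is linearly dependent. Admissible measures on $H^k$ are then
defined as before.
\end{dfn}

\begin{theorem}\label{hell}
{\rm(a)} A measure $\go$ on $H^k$ satisfies $\go(\gO^k_\gS)=1$ for every $\gS$ if
and only if it is admissible.

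{\rm(b)} An analytic set $S\subset H^k$ either contains the compact support of an
admissible measure, or is disjoint from $\gO^k_\gS$ for some $\gS$ of the form
described in Lemma {\rm\ref{reduce}(b)}. These two cases exclude each other.
\end{theorem}

For $k=1$ this gives Theorem \ref{sets} and the equivalence of (a) and (b) in
Theorem \ref{main}.

\begin{proof}[Proof of {\rm(a)}]
\emph{Sufficiency.} Let $\go$ be admissible with rigging operator $T$, and let
$\nu\in\cK(v,M)$. Define $G_l(y)\in H^k$ by
$G_l(y)^*f=\sum_{i\le l}(f,e_i)y_i=(J_\nu P_lf)(y)$. With $\|\cdot\|_2$ denoting
the Hilbert--Schmidt norm,
$$
\int\|T(G_l-G_{l'})\|_2^2\,d\nu=\|J_\nu(P_l-P_{l'})T\|_2^2\to0
\qquad(l,l'\to\infty).
$$
Thus $TG_l\to U$ in $L_2(\nu;H^k)$, and $U^*f=J_\nu Tf$ a.e.\ for each $f$. Choose
$w^n\in H^k$ with $Tw^n\to v$. Then $U^*w^n\to I$ in $L_2(\nu)$, so $U(y)$ is
linearly independent for almost all $y$.

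Along a subsequence, $TG_l(y)\to U(y)$ for almost all $y$, and
$G_l(y)^*F\to(J_\nu F)(y)$ for $\go\otimes\nu$-almost all $(F,y)$. By
admissibility, $\go\{F:\det G_l(y)^*F\to0\}=0$ for almost all $y$. Fubini's
theorem gives \eqref{null}.

\emph{Necessity.} We use a separation argument of the kind familiar from Pietsch's
domination theorem. Assume \eqref{null} and fix a linearly independent $v\in H^k$.
For an integer $j\ge1$ and $\eta>0$, put
$$
\mathcal A(j,\eta)=\big\{G\in H^k:\ G^*v=I,\ \
\go\{F:|\det G^*F|\le\eta\}\ge1/j\big\}.
$$
We claim that for some $\eta=\eta_j$ the convex hull of the operators $GG^*$,
$G\in\mathcal A(j,\eta)$, contains no operator of norm less than $4^j$.

Otherwise, for each $n$ there is a random element $G$ of $\mathcal A(j,1/n)$,
taking finitely many values, with $\|\mathbb E\,GG^*\|<4^j$. The distribution
$\nu_n$ of $(G^*e_i)_i$ lies in $\cK(v,2^j)$, and
$$
\int\nu_n\{|\det J_{\nu_n}F|\le1/n\}\,d\go(F)\ge1/j .
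$$
Pass to a subsequence with $\nu_n\to\nu$. By Lemma \ref{compact}, the upper limit
of the integrand is at most $p(F,\nu)$. Fatou's lemma gives
$\int p(F,\nu)\,d\go\ge1/j$, contrary to \eqref{null}. This proves the claim.

Separate this convex hull from the open ball of radius $4^j$ in the real Banach
space of compact selfadjoint operators. We get a selfadjoint $D_j$ of trace norm at
most one such that $\tr(D_jGG^*)\ge4^j$ for $G\in\mathcal A(j,\eta_j)$. Replacing
$D_j$ by $|D_j|$, we may assume that $D_j\ge0$. The trace class operator
$D_v=\sum2^{-j}D_j$ has the following property:
\begin{equation}\label{blow}
\begin{gathered}
\text{if $G_n^*v=I$ and $\det G_n^*F\to0$ on a set $W$ with $\go(W)>0$,}\\
\text{then }\tr(D_vG_nG_n^*)\to\infty .
\end{gathered}
\end{equation}
Indeed, if $1/j<\go(W)$, then $G_n\in\mathcal A(j,\eta_j)$ for large $n$, and the
trace is at least $2^j$.

Write each $D_v$ as a sum of rank one operators $(\cdot,w)w$. Let $V$ be the
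smallest set that contains the basis and that contains, along with the members of
any linearly independent $k$-tuple $v$, all the vectors $w$ occurring in $D_v$.
This set is countable. Define a rigging operator by
$$
T^2=\sum_ic_i(\cdot,e_i)e_i+\sum_vc_vD_v ,
$$
where $v$ runs over the linearly independent $k$-tuples from $V$ and the positive
coefficients make the trace finite. Then $\|Tg\|^2=\sum_m|(g,w_m)|^2$, where each
$w_m$ is a multiple of a vector of $V$. Hence $Tg\mapsto((g,w_m))_m$ extends to an
isometry $H\to\ell_2$.

Suppose that $TG_n\to U$, that $U$ is linearly independent, and that
$\det G_n^*F\to0$ on a set of positive measure. The image of $U$ under this
isometry has a nonzero minor of order $k$. Thus $v^*G_n$ converges to an invertible
matrix for some linearly independent $k$-tuple $v$ from $V$. The systems
$G_n'=G_n(v^*G_n)^{-1}$ satisfy the hypothesis of \eqref{blow}, while
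$\tr(D_vG'_nG_n'^*)\le c_v^{-1}\|TG'_n\|_2^2$ is bounded. This contradiction shows
that $\go$ is admissible.
\end{proof}

The proof of (b) combines a minimax argument in the manner of Kelley [8] with a
category argument in a space of measures. This scheme was used by Kechris and
Louveau [7] in connection with the theorem of Debs and Saint Raymond [4] on
trigonometric series.

\begin{proof}[Proof of {\rm(b)}]
The two cases exclude each other by (a). Call a subset of $H^k$ \emph{small} if
$\sup_np(\cdot,\nu_n)>0$ on it for some sequence $\nu_n\in\cK$. Small sets form a
$\sigma$-ideal. If $S$ is small, we apply Lemma \ref{reduce}(b).

Suppose that $S$ is not small, and write $S=\pi(Z)$ with $Z$ Polish and $\pi$
continuous. Delete from $Z$ all open sets whose image is small. By the Lindel\"of
property, the image of their union is small. The remaining closed set $Z_0$ is
therefore nonempty, and none of its nonempty relatively open subsets has a small
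image. The probability measures on $Z_0$ form a Polish space $\mathcal P$, in which
the finitely supported measures are dense [6, \S17].

Fix one of the sets $\cK(v,M)$ that make up $\cK_0$, and fix $\varepsilon>0$. The
set
$$
\mathcal O=\Big\{\alpha\in\mathcal P:\ \int p(\pi(z),\nu)\,d\alpha(z)<\varepsilon
\ \text{ for all }\nu\in\cK(v,M)\Big\}
$$
is convex. It is open because the integral is upper semicontinuous in
$(\alpha,\nu)$ and $\cK(v,M)$ is compact.

Let $Z_1\subset Z_0$ be nonempty and relatively open. Since $\pi(Z_1)$ is not
small, the compact sets $\{\nu\in\cK(v,M):p(\pi(z),\nu)\ge\varepsilon\}$,
$z\in Z_1$, have no common point. The same is then true for finitely many points
$z_1,\dots,z_n\in Z_1$. By Lemma \ref{compact}, the set
$$
\{x\in\R^n:\ \text{for some $\nu\in\cK(v,M)$, }\
x_i\le p(\pi(z_i),\nu)\ \text{ for all }i\}
$$
is closed and convex, and it misses $(\varepsilon,\dots,\varepsilon)$. A separating
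functional has nonnegative coefficients. After normalization, it is a member of
$\mathcal O$ supported by $z_1,\dots,z_n$. Thus every point mass is a limit of
members of $\mathcal O$, and by convexity $\mathcal O$ is dense.

By Baire's theorem, some $\alpha$ belongs to all these sets $\mathcal O$ with
rational $\varepsilon$. Restrict $\alpha$ to a compact set of positive measure,
normalize it, and let $\go$ be its image under $\pi$. Then $\go$ has compact support
in $S$ and satisfies \eqref{null} for $\nu\in\cK_0$. It is admissible by (a).
\end{proof}

\begin{cor}\label{chain}
Let $f_1,f_2,\dots$ be independent random vectors with a common admissible
distribution on $H$. For each $\gS$, almost surely, the sequence is total in $H$,
and any $k$ of its terms ($k\le\dim H$) span a $k$-th Hellinger subspace.
\end{cor}

\begin{proof}
Proper closed subspaces have measure zero, and the sequence is almost surely dense
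in the support of the distribution. This gives linear independence and totality.
We now use induction on $k$. Let $F\in\gO_\gS^k$, and let $P(t)$ be the projection
onto the orthogonal complement of $\ran(JF)(t)$. The operator
$f\mapsto P(t)(Jf)(t)$ defines a measure $\gS'$ equivalent to the restriction of
$\rho$ to $\{N_\gS>k\}$. We have $(F,f)\in\gO_\gS^{k+1}$ if and only if $\gS'=0$ or
$f\in\gO_{\gS'}$. It remains to apply Theorem \ref{hell}(a) for single vectors and
Fubini's theorem.
\end{proof}

Let $L$ be a cyclic subspace of a selfadjoint operator. The compression of the
spectral measure to $L$ has the same null sets and multiplicity function as the
spectral measure itself [9, Theorem 2(c)]. Hence every admissible measure on $L$
produces Hellinger chains in $L$.

\medskip
{\bf 5. Orthogonal measures.}
We now complete the proof of Theorem \ref{main}. It is clear that (b) implies (c).
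Suppose that (c) holds and (b) fails. For a bounded operator $J$ from $H$ into
$L_2$ of a probability space $(X,\lambda)$, put
$$
q(J)=\int\lambda\{Jf=0\}\,d\go(f).
$$
By Fatou's lemma, $q$ is upper semicontinuous under strong convergence. After
replacing $\go$ by a restriction, we shall construct a coisometry $J$ with
$q(J)\ge1/2$. The last step is modelled on the fact that a typical contraction is
a coisometry [5].

\emph{Step 1: localization.} Every $g\ne0$ is an eigenvector of some operator with
simple spectrum, so (c) implies that $\go$ vanishes on closed hyperplanes. Since
\eqref{null} fails for $k=1$, there is $\nu\in\cK(v,M)$ with $q(J_\nu)>0$. Put
$Z_y=\{f:(J_\nu f)(y)=0\}$. The distribution of $\chi_{Z_y}$ in the separable space
$L_1(\go)$ is not concentrated at zero, so its support contains an indicator
$\chi_Z\ne0$. Replace $\go$ by its normalized restriction to $Z$. Then (c) still
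holds, and
$$
Y_\theta=\{y:\ \go(Z_y)>1-\theta\}
$$
has positive $\nu$-measure for every $\theta\in(0,1)$. Let $\nu_\theta$ be the
normalized restriction of $\nu$ to $Y_\theta$.

As an operator into $L_2(\nu_\theta)$, $J_\nu$ has infinite rank. Otherwise
$(J_\nu f)(y)=(f,g(y))$ with $(v,g(y))=1$, and $\go$ would charge the hyperplanes
$g(y)^\perp$.

\emph{Step 2: approximation of a functional.} We claim that for every
finite-dimensional $L\subset H$ and every $\eta>0$ there are a unit vector
$w\perp L$ and an operator $R:H\to L_2(0,1)$ such that
\begin{equation}\label{anc}
\|Rf-(f,w)\|_{L_2}\le\eta\|f\|\quad(f\in H),\qquad q(R)>1-\eta .
\end{equation}
Choose $n$ with $2n^{-1/2}\le\eta$, and then $\theta\in(0,1)$ with
$n(\dim L+1)\theta<\eta$. Take $u_1,\dots,u_r\in L$ whose images form a basis of
$J_\nu L$ in $L_2(\nu_\theta)$. With $u_0=f$, put
$$
(R_0f)(y^0,\dots,y^r)=\det\big((J_\nu u_a)(y^b)\big)_{a,b=0}^r .
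$$
This is a bounded operator $H\to L_2(\nu_\theta^{\otimes(r+1)})$ that vanishes on
$L$. It is nonzero by Step 1, since $\|R_0f\|^2$ is $(r+1)!$ times the Gram
determinant of $J_\nu u_0,\dots,J_\nu u_r$ in $L_2(\nu_\theta)$. Also,
$(R_0f)(y^0,\dots,y^r)=0$ if $f\in\bigcap_bZ_{y^b}$.

Choose a function $h$ of norm one with $\|R_0^*h\|\ge\|R_0\|/2$, and put
$w=R_0^*h/\|R_0^*h\|$. Then $w\perp L$. Under the probability measure
$|h|^2\nu_\theta^{\otimes(r+1)}$, the random variable $R_0f/(h\|R_0^*h\|)$ has mean
$(f,w)$ and $L_2$-norm at most $2\|f\|$. Let $Rf$ be the average of $n$ independent
copies of it, realized on $(0,1)$. Then $\|Rf-(f,w)\|\le2n^{-1/2}\|f\|$ and
$q(R)\ge1-n(r+1)\theta$, which gives \eqref{anc}.

\emph{Step 3: construction of a coisometry.} Let $X=(0,1)^{\mathbb N}$, with the
product Lebesgue measure $\lambda$. Let $\cJ_0$ be the set of operators
$J:H\to L_2(\lambda)$ such that $\|J\|<1$, $q(J)>1/2$, and all the functions $Jf$
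depend on a common finite set of coordinates. It contains $0$. Its closure $\cJ$ in
the strong operator topology is a Polish space, and $q\ge1/2$ on $\cJ$.

Let $h$ be a dyadic step function of finitely many coordinates with $\|h\|=1$, and
let $0<c<1$. The set $\{J\in\cJ:\|J^*h\|>c\}$ is open. To show that it is dense, fix
$J\in\cJ_0$, a finite-dimensional $L\subset H$, a number $b$ with
$\max(c,\|J\|)<b<1$, and a small $\eta>0$. Let $h$ and all $Jf$ depend on the first
$r$ coordinates, and fix $n>\eta^{-2}$.

Let $\mathcal E$ be the conditional expectation with respect to a partition of
$(0,1)^r$ into dyadic cubes, and put $K=\mathcal EJ$. Given $t\in X$, use the
coordinates $t_{r+1},\dots,t_{r+n}$ to choose $n$ independent uniform points in the
cube containing $(t_1,\dots,t_r)$. Let $(J_1f)(t)$ be the average of $Jf$ at these
points. Then $\|J_1-K\|\le n^{-1/2}<\eta$, and
$$
q(J_1)\ge\iint\big(\mathcal E\chi_{\{Jf=0\}}\big)^n\,d\lambda\,d\go(f).
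$$
By martingale convergence, the right-hand side tends to $q(J)$ as the partition is
refined. Fix a partition so fine that $q(J_1)>q(J)-\eta$, $\mathcal Eh=h$, and
$\|(K-J)|_L\|\le\eta$.

Put $D=(b^2I-KK^*)^{1/2}$ and $\varphi=D^2h/\|Dh\|$. The function $\varphi$ depends
on the first $r$ coordinates, and
$$
\|\varphi\|\le1,\qquad(\cdot,\varphi)\varphi\le D^2,\qquad(h,\varphi)=\|Dh\|.
$$
Since $K$ has finite rank, we may apply Step 2 to $L+\ran K^*$. With the resulting
$w$ and $R$, put
$$
K'f=Kf+(f,w)\varphi,\qquad
(J'f)(t)=(J_1f)(t)+\varphi(t)\,(Rf)(t_{r+n+1}).
$$
As $Kw=0$, we have $K'K'^*=KK^*+(\cdot,\varphi)\varphi$. Hence $\|K'\|\le b$ and
$\|K'^*h\|=b$. Moreover, $K'=K$ on $L$, and $\|J'-K'\|\le2\eta$ by \eqref{anc}.
Therefore
\begin{gather*}
\|J'\|\le b+2\eta,\qquad\|J'^*h\|\ge b-2\eta,\\
\|(J'-J)|_L\|\le3\eta,\qquad q(J')>q(J)-2\eta .
\end{gather*}
For small $\eta$ we get $J'\in\cJ_0$ and $\|J'^*h\|>c$. This proves density.

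By Baire's theorem, some $J\in\cJ$ satisfies $\|J^*h\|=1$ for all $h$ in a
countable dense subset of the unit sphere. So $J^*$ is an isometry. Identify
$(X,\lambda)$ with $(0,1)$. Then $J$ maps $H\ominus\ker J$ unitarily onto
$L_2(0,1)$. Let $A$ be the orthogonal sum of $J^*tJ$ on $H\ominus\ker J$ and an
operator in $\ker J$ with simple spectrum contained in $[2,3]$. The spectrum of $A$
is simple, and $Jf\ne0$ a.e.\ for every cyclic vector $f$ of $A$. By (c), $q(J)=0$.
This contradicts $q(J)\ge1/2$, and Theorem \ref{main} is proved.\qed

\medskip
{\bf 6. The codimension of the exceptional set.}
We regard $H^k$ as a real Hilbert space with inner product
$\langle\cdot,\cdot\rangle$. A \emph{d.c.\ surface of codimension $d$} is the graph
of a map $\cM^\perp\to\cM$, where $\dim_\R\cM=d$, whose coordinates are differences
of convex Lipschitz functions. For $d\ge1$ such a surface is closed and porous, and
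in particular nowhere dense.

\begin{theorem}\label{codim}
Let $c=\operatorname{ess\,inf}\,(|N_\gS(t)-k|+1)$. If $c<\infty$, then
$H^k\setminus\gO_\gS^k$ is covered by countably many d.c.\ surfaces of codimension
$2c$. If $c=\infty$, this holds with any finite codimension. If $c<\infty$ and the
infimum is attained at an atom of $\gS$, then $2c$ cannot be increased.
\end{theorem}

For vectors, the codimension is thus twice the least multiplicity. The link
between maximal type and convexity goes back to Anantharaman [1], and the passage
from a convex function to surfaces is due to Zaj\'{\i}\v{c}ek [13]. We include the
latter argument for completeness.

\begin{proof}
If $c=\infty$, replace it by any positive integer. The function
$$
\Phi(F)=\int\|(JF)(t)\|_1\,d\rho(t),
$$
where $\|\cdot\|_1$ is the trace norm, is convex and Lipschitz on $H^k$. Fix
$F\notin\gO^k_\gS$. Let $V(t)$ be the partial isometry in the polar decomposition
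of $(JF)(t)$, and put $P=I-VV^*$ and $Q=I-V^*V$. For $F'\in H^k$, let $V'$ be the
partial isometry of $P(JF')Q$. Testing the trace norm against the contraction
$V+V'$ gives
\begin{equation}\label{kink}
\Phi(F+F')\ge\Phi(F)+\ell(F')+s(F'),
\end{equation}
where
$$
\ell(F')=\operatorname{Re}\int\tr(V^*JF')\,d\rho,\qquad
s(F')=\int\|P(JF')Q\|_1\,d\rho .
$$

The kernel of the continuous seminorm $s$ has complex codimension at least $c$.
Indeed, suppose that its codimension is $d<c$. Then each function $P(JF')Q$ is
a.e.\ a linear combination of $d$ fixed ones. Let $F'$ run over the systems with one
component $e_i$ and the others zero. At almost every $t$, the corresponding matrices
span a space of dimension $(N_\gS(t)-r)(k-r)$, where $r=\rank(JF)(t)$. This
dimension is at least $c$ on the set of positive measure where
$r<\min(k,N_\gS(t))$, which is a contradiction.

Hence $s$ is a norm on some real subspace $\cM$ of dimension $2c$. This property
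survives small perturbations, so we may take $\cM$ from a fixed countable family of
subspaces, each with a fixed orthonormal basis $b_1,\dots,b_{2c}$. By \eqref{kink},
for all $a$ in a nonempty open subset of $\cM$, the function
$m'\mapsto\Phi(F+m')-\langle a,m'\rangle$ on $\cM$ attains its minimum at $0$. Choose
$a_0$ with rational coordinates and a rational $\tau>0$ so that this holds for $a_0$
and for all $a_i=a_0+\tau b_i$.

Write $F=x+m$ with $x\in\cM^\perp$ and $m\in\cM$. On $\cM^\perp$, put
$$
\gamma_i(x')=\inf_{m'\in\cM}\big(\Phi(x'+m')-\langle a_i,m'\rangle\big),
\qquad 0\le i\le2c .
$$
We have $\gamma_i(x)=\Phi(F)-\langle a_i,m\rangle$. In particular, these functions
are finite everywhere, convex and Lipschitz, and
$$
\langle b_i,m\rangle=\tau^{-1}\big(\gamma_0(x)-\gamma_i(x)\big),\qquad1\le i\le2c .
$$
Thus $F$ lies on a d.c.\ surface determined by $(\cM,a_0,\tau)$. There are only
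countably many such triples.

Finally, let the infimum be attained at an atom $t_0$, and let $j=N_\gS(t_0)$. Then
$f\mapsto(Jf)(t_0)$ is a bounded operator onto $\C^j$. The systems $F$ with
$\rank(JF)(t_0)=\min(j,k)-1$ form a smooth manifold of real codimension $2c$ that is
disjoint from $\gO_\gS^k$. If it were covered by countably many surfaces of larger
codimension, then by Baire's theorem one of them would contain a relatively open
piece of it. The subspace $\cM$ of that surface would contain a nonzero tangent
vector to this piece. This is impossible for the graph of a Lipschitz map
$\cM^\perp\to\cM$.
\end{proof}

In a finite-dimensional space the exceptional sets can be listed completely.

\begin{prop}\label{fin}
If $\dim H<\infty$, then the sets $H\setminus\gO_\gS$ are exactly the nonempty, at
most countable unions of proper subspaces of $H$.
\end{prop}

\begin{proof}
Let $\Psi=d\gS/d\rho$. For a subspace $V$, put $\gd_V=\{t:V\subset\ker\Psi(t)\}$. The
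set $H\setminus\gO_\gS$ is the union of the subspaces that are maximal among those
with $\rho(\gd_V)>0$, and these subspaces are proper. For two distinct ones,
$\gd_V\cap\gd_{V'}=\gd_{V+V'}$ is a null set, so there are at most countably many of
them. Conversely, $\bigcup V_n$ is the exceptional set of the discrete measure whose
jump at the point $n$ is the projection onto $V_n^\perp$.
\end{proof}

Proposition \ref{fin} shows that two features of Theorem \ref{sets} are
unavoidable. First, three distinct lines in $\C^2$ form the exceptional set of some
$\gS$, but they are not contained in the exceptional set of any orthogonal measure
in $\C^2$. So the passage to a larger space in case (b) is needed. Second, let
$B\subset\C$ be an uncountable set with no uncountable compact subset, for instance
a Bernstein set. Then $\{(1,z):z\in B\}$ satisfies neither (a) nor (b). So
analyticity cannot simply be dropped.

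\begin{center}
{\sc References}
\end{center}

{\bf 1.} {\it R. Anantharaman,} On exposed points of the range of a vector
measure. II, Proc. Amer. Math. Soc. {\bf 55}, 334--338 (1976).

{\bf 2.} {\it Yu. M. Berezanskii,} Expansions in eigenfunctions of selfadjoint
operators, Amer. Math. Soc., 1968.

{\bf 3.} {\it M. Sh. Birman and M. Z. Solomyak,} Spectral theory of self-adjoint
operators in Hilbert space, Reidel, 1987.

{\bf 4.} {\it G. Debs and J. Saint Raymond,} Ensembles bor\'eliens d'unicit\'e et
d'unicit\'e au sens large, Ann. Inst. Fourier {\bf 37}, No. 3, 217--239 (1987).

{\bf 5.} {\it T. Eisner and T. M\'atrai,} On typical properties of Hilbert space
operators, Israel J. Math. {\bf 195}, 247--281 (2013).

{\bf 6.} {\it A. S. Kechris,} Classical descriptive set theory, Springer, 1995.

{\bf 7.} {\it A. S. Kechris and A. Louveau,} Covering theorems for uniqueness and
extended uniqueness sets, Colloq. Math. {\bf 59}, 63--79 (1990).

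{\bf 8.} {\it J. L. Kelley,} Measures on Boolean algebras, Pacific J. Math.
{\bf 9}, 1165--1177 (1959).

{\bf 9.} {\it M. M. Malamud and S. M. Malamud,} On the spectral theory of operator
measures, Funct. Anal. Appl. {\bf 36}, No. 2, 154--158 (2002); arXiv:math/0206226.

{\bf 10.} {\it M. M. Malamud and S. M. Malamud,} Spectral theory of operator
measures in Hilbert space, St. Petersburg Math. J. {\bf 15}, 323--373 (2004).

{\bf 11.} {\it V. I. Rybakov,} Theorem of Bartle, Dunford, and Schwartz concerning
vector measures, Math. Notes {\bf 7}, 147--151 (1970).

{\bf 12.} {\it B. Walsh,} Mutual absolute continuity of sets of measures, Proc.
Amer. Math. Soc. {\bf 29}, 506--510 (1971).

{\bf 13.} {\it L. Zaj\'{\i}\v{c}ek,} On the differentiation of convex functions in
finite and infinite dimensional spaces, Czechoslovak Math. J. {\bf 29}, 340--348
(1979).

\end{document}
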